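\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{main1}{Theorem A}
\newtheorem*{main2}{Theorem B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}

\title{A dichotomy for Lorenz-like classes in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Palis's density conjecture for the chain recurrence classes of codimension one singularities in dimension $n\geq4$. For a $C^1$-generic vector field far from homoclinic tangencies and heterodimensional cycles, we prove that a nontrivial class containing a singularity of Morse index $n-1$ is a sectional-hyperbolic attractor, provided that the nearby periodic orbits have Morse index $n-2$ or $n-3$. In dimension four this proviso holds whenever there are finitely many sinks and sources.
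\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Lorenz attractor shows that a flow can be robustly non-hyperbolic while all its closed orbits stay hyperbolic. Morales and Pacifico \cite{mp} proved that, on $3$-manifolds, a $C^1$-generic flow is singular-Axiom A or has infinitely many sinks or sources. Arbieto and Morales \cite{am} asked what remains of this in higher dimensions, and singled out dimension four. For generic flows whose singularities accumulated by periodic orbits have codimension one, they showed that either the flow is sectional-Axiom A or some point is accumulated by periodic orbits of different Morse indices.

The first of these alternatives is now well understood. Generic star flows are multisingular hyperbolic \cite{bdl}, sectional-hyperbolic in dimension four \cite{sgw}, and have finitely many chain recurrence classes \cite{lpyyz}. The second alternative describes a symptom of non-hyperbolicity and gives no cause for it. Palis \cite{pa} predicted that the cause is always a homoclinic bifurcation. In view of \cite{bdl}, his prediction for flows takes the following form.

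\begin{conjecture}\label{conj}
Every vector field is $C^1$-approximated by multisingular hyperbolic ones, or by ones with a homoclinic tangency or a heterodimensional cycle.
\end{conjecture}

For surface diffeomorphisms this is the theorem of Pujals and Sambarino \cite{ps}. Crovisier and Pujals \cite{cp} proved it for the attractors of diffeomorphisms in any dimension, and a proof for all diffeomorphisms has recently been announced \cite{yy}. With singularities, the conjecture is known in dimension three, by Crovisier and Yang \cite{cy}. In higher dimensions Gan, Yang and Zheng \cite{gyz} showed that, generically and far from tangencies, nontrivial Lyapunov stable classes are homoclinic classes. As far as we know, sectional-hyperbolicity of a singular class has not been deduced from the absence of homoclinic bifurcations in any dimension above three. We do this here for the singularities considered in \cite{am}.

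Let $M$ be a closed Riemannian manifold of dimension $n\geq4$, and let $X_t$ be the flow of a $C^1$ vector field $X$. The {\em Morse index} of a hyperbolic singularity or periodic orbit is the dimension of its contracting bundle. A singularity has {\em codimension one} if its index is $1$ or $n-1$. A {\em homoclinic tangency} is a non-transverse intersection of the invariant manifolds of a hyperbolic periodic orbit. A {\em heterodimensional cycle} consists of two hyperbolic periodic orbits of different indices such that the unstable manifold of each meets the stable manifold of the other.

A compact invariant set is {\em sectional-hyperbolic} if its singularities are hyperbolic and it has a dominated splitting $E\oplus F$ such that $E$ is uniformly contracted and the area of every plane in $F$ is uniformly expanded. An {\em attractor} is a transitive attracting set. The chain recurrence class of a singularity is {\em nontrivial} if it contains other points.

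\begin{main1}
Let $X$ be a $C^1$-generic vector field and $\sigma$ a singularity of Morse index $n-1$ whose chain recurrence class $C$ is nontrivial. Suppose that the periodic orbits in some neighborhood of $C$ have Morse index $n-2$ or $n-3$. Then one of the following holds:
\begin{enumerate}
\item $X$ is $C^1$-approximated by vector fields with a homoclinic tangency or a heterodimensional cycle;
\item $C$ is a sectional-hyperbolic attractor.
\end{enumerate}
\end{main1}

The methods of \cite{am} apply when only one index occurs near $C$. With two indices, nothing forces the orbits of index $n-3$ to lie in $C$, and the problem is to produce a cycle nonetheless. In dimension four the excluded indices are those of sinks and sources, so we obtain the following.

\begin{main2}
A $C^1$-generic vector field on a closed $4$-manifold satisfies one of the following properties:
\begin{enumerate}
\item it has infinitely many sinks or sources;
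\item it is $C^1$-approximated by vector fields with a homoclinic tangency or a heterodimensional cycle;
\item every codimension one singularity accumulated by periodic orbits lies in a sectional-hyperbolic attractor of $X$ or of $-X$.
\end{enumerate}
\end{main2}

These results fall short of Conjecture \ref{conj}. We expect the hypothesis on the indices to be unnecessary, but our proof uses it. We do not treat other singularities or nonsingular classes.

The general plan is that of \cite{cp}. We show that each strong stable leaf meets the class at most once, place the class in an invariant $3$-manifold using \cite{bc}, and apply the three-dimensional theorem of \cite{cy}. The singularities obstruct the first step because they cut the unstable curves, possibly on a dense set. We therefore work inside the meagre set of fields whose separatrices all fall into the stable manifold of one periodic orbit. There the unstable curves are long, and enough generic properties survive.

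Lemma \ref{weak} adapts an argument of Liao, in the form given in \cite{bgy1}. The use of non-integrability and of boundary leaves comes from \cite{cp}; see also \cite{cps}. Lemma \ref{nji} was suggested by a remark in \cite{yy} about shearing a returning disc. No result of \cite{yy} is used.

\section{Proofs}

\noindent
Throughout, $X$, $\sigma$ and $C$ are as in Theorem A, and $X$ lies in an open set $\cV_0$ of fields with neither homoclinic tangencies nor heterodimensional cycles. A closed orbit and its continuation are denoted by the same letter. Two periodic orbits are {\em related} if they are homoclinically related.

For a field $Y$ and a regular point $x$, let $N_x$ be the orthogonal complement of $Y(x)$, and $\Sigma_x$ a normal disc of radius a small multiple of $|Y(x)|$. We write $\psi_t$ for the linear Poincar\'e flow and
$$\psi^*_t=\frac{|Y(x)|}{|Y(Y_t(x))|}\,\psi_t$$
for the scaled one. An ergodic measure is {\em regular} if it is not supported on a singularity. Its exponents for $\psi$, which are also those for $\psi^*$, are written $\chi_1\leq\dots\leq\chi_{n-1}$.

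We use Franks' lemma \cite{bgv}, the ergodic closing lemma \cite{w1} with convergence of the exponents \cite{abc}, and the following results.

\smallskip
\noindent(K1) {\em Connecting lemma} \cite{h,w2}. Let $z$ be a regular non-periodic point of $Y$ and $\mathcal U$ a neighborhood of $Y$. There is $L>0$ such that every small neighborhood $B$ of $z$ contains a neighborhood $B'$ of $z$ with this property. Let $Y'$ be close to $Y$, and let $p,q$ lie outside the tube $Y'_{[0,L]}(B)$. If the forward orbit of $p$ and the backward orbit of $q$ meet $B'$, then some field in $\mathcal U$, equal to $Y'$ outside the tube, has $q$ on the forward orbit of $p$.

\smallskip
\noindent(K2) {\em Periodic orbits far from tangencies} (\cite{w3}; see \cite{gyz} for flows). For every small $\eta>0$ the following holds, with uniform constants, for periodic orbits of fields near $X$. The splitting $N^s\oplus N^u$ of a hyperbolic orbit is dominated. At most one exponent lies in $[-2\eta,2\eta]$, and its line forms a dominated splitting with the bundles below and above it. Finally, there is $\lambda_0>0$ such that, for large $T$, the average of $\frac1T\log\|\psi_T|N^s\|$ is at most $-\lambda_0$ on every long hyperbolic orbit with no exponent in $(-\eta,0)$.

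\smallskip
\noindent(K3) {\em Liao's estimates} (see \cite{gy,sgw}). In the discs $\Sigma_x$ scaled by $|Y(x)|$, the time-one Poincar\'e maps are uniformly $C^1$ with linear part $\psi_1^*$. Hence plaque families, and invariant manifolds at points of uniform contraction, have uniform scaled size. Quasi-hyperbolic orbit segments with close endpoints away from the singularities are shadowed by periodic orbits. In particular, if a regular ergodic measure has no zero exponent and its hyperbolic splitting is dominated, then the unstable manifolds of its typical points cross the stable manifold of a periodic orbit of the same index.

\smallskip
\noindent(K4) {\em Center manifolds} \cite{bc}. Let a compact invariant set of a diffeomorphism have a dominated splitting $E^{ss}\oplus E^c$ with $E^{ss}$ contracted. If each strong stable leaf meets the set at most once, then the set lies in a $C^1$ submanifold tangent to $E^c$ along it.

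\smallskip
\noindent(K5) {\em Dimension three} \cite{cy}. Let $\Lambda$ be a compact invariant set of a $C^3$ field on a closed $3$-manifold. Assume that each singularity in $\Lambda$ is hyperbolic with simple real eigenvalues, that the smallest is negative, and that its invariant manifold meets $\Lambda$ only at the singularity. Assume that each periodic orbit in $\Lambda$ has a negative exponent, and that $\Lambda$ contains no repelling torus with an irrational flow. If the linear Poincar\'e flow on $\Lambda$ is dominated, then the tangent flow has a dominated splitting $E\oplus F$ with $\dim E=1$.

\smallskip
We first describe the fields near $X$. A {\em separatrix} is one of the two orbits in $W^u(\sigma')\setminus\{\sigma'\}$, where $\sigma'$ is a singularity in $C$.

\begin{proposition}\label{setting}
There are a trapping neighborhood $U$ of $C$, a periodic orbit $P\subset C$ of index $n-2$ and a neighborhood $\cV$ of $X$ such that the following holds for $Y\in\cV$ on $A_Y=\bigcap_{t>0}Y_t(U)$.
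\begin{enumerate}
\item[(a)] At each singularity the tangent space splits as $E\oplus F$, where $F$ is a plane with eigenvalues $-\lambda_w<0<\lambda_u$ and $\lambda_w<\lambda_u$. The eigenvalues on $E$ have real part less than $-\lambda_w$, and the invariant manifold tangent to $E$ meets $A_Y$ only at the singularity.
\item[(b)] There is a dominated splitting $N^s\oplus N^u$ with $\dim N^u=1$. Near the singularities $\psi^*$ contracts $N^s$. The flow uniformly expands area in $\mathbb RY\oplus N^u$.
\item[(c)] Every regular ergodic measure has $\chi_{n-3}<0$.
\item[(d)] $W^u(P)$ crosses the stable manifold of each singularity, and each branch of $W^u(P)$ crosses $W^s(P)$.
\item[(e)] If $Y$ is generic, every separatrix accumulates on $P$, and $W^s(P)$ is dense in $W^u(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\dim W^u(\sigma)=1$ and $X$ is generic, $C$ is Lyapunov stable and has arbitrarily small trapping neighborhoods \cite{gy}. By \cite{gyz} it is a homoclinic class, it contains an orbit $P$ of index $n-2$, and its singularities satisfy (a). Properties (d) and (e) are standard generic consequences of the connecting lemma \cite{mp,gy}.

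The orbits related to $P$ are dense in $C$, so (K2) gives the splitting on $C$. Compactify the regular part of $C$ by the limit directions of the field, as in \cite{lgw}. By (a) these directions lie in the planes $F$, and over them $N^s$ is identified with $E$. Hence the splitting persists on $A_Y$, and $\psi^*$ contracts $N^s$ near the singularities.

By genericity, the hypothesis on the indices holds for all fields near $X$ in a small neighborhood of $C$. The ergodic closing lemma and Franks' lemma then give $\chi_{n-3}<0<\chi_{n-1}$ for regular ergodic measures. The area exponent is thus positive for these measures, and it equals $\lambda_u-\lambda_w>0$ over the singularities. It is therefore uniformly positive on the compactification.
\end{proof}

The same compactification gives a criterion for contraction. Let $G\subset N^s$ be the lowest bundle of a dominated splitting over a compact invariant subset of $A_Y$. Then:
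\begin{equation}\label{crit}
\parbox{0.85\textwidth}{If all regular ergodic measures have negative exponents on $G$, then $\psi$ and $\psi^*$ contract $G$ uniformly, and the tangent flow has a dominated splitting whose lower bundle is contracted and projects onto $G$.}
\end{equation}
Indeed, the exponents over the singularities are negative by (a). Contraction by $\psi^*$ means that the flow direction dominates $G$, so $G$ lifts to an invariant bundle \cite{lgw,bgy2}. If $G=N^s$, the set is sectional-hyperbolic by (b).

We fix $\eta>0$ as in (K2) and shrink $\cV$ so that Franks' lemma can change an exponent of a periodic orbit of a field in $\cV$ by $3\eta$ without leaving $\cV_0$.

Let $R$ be the complement of small neighborhoods of the singularities. A {\em $u$-arc} is a $C^1$ arc in $A_Y$, transverse to the flow and tangent to $\mathbb RY\oplus N^u$. We {\em carry} a short $u$-arc by the holonomies between sections in $R$. Its flux $\int|Y\wedge\gamma'|$ is comparable to its length in $R$ and, by (b), grows exponentially. The forward holonomy past a singularity is defined unless the arc meets the local stable manifold. The backward holonomy is defined unless the arc meets a separatrix. So for small $\rho>0$ we have:
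\begin{enumerate}
\item[(F)] A short $u$-arc can be carried forward until it has length $\rho$ or meets the local stable manifold of a singularity.
\item[(B)] A short $u$-arc disjoint from the separatrices can be carried backward forever, and its length tends to zero.
\end{enumerate}

We say that a separatrix {\em lands} if it lies in $W^s(P)$. Suppose that some separatrices of $Y$ land and that $Y_k\to Y$. Their landing can be restored for $Y_k$ by a perturbation tending to zero, supported in balls which shrink to one chosen point on each of them. We call this a {\em correction}.

\begin{lemma}\label{land}
Suppose that some separatrices of $Y\in\cV$ land. Let $\gamma$ be another separatrix, or an arc of $W^u_{loc}(P)$ transverse to the flow. There are fields arbitrarily close to $Y$ for which those separatrices still land and $\gamma$ meets $W^s(P)$.
\end{lemma}

\begin{proof}
Take generic fields $Y_k\to Y$. By (e), some orbit of $Y_k$ starting in $\gamma$ comes arbitrarily close to $P$. Stop it when it first enters the $\delta_k$-neighborhood of $P$ or of a correction point, not counting its initial stay near $P$. Here $\delta_k\to0$ exceeds the radii of the correction balls, so the correction does not affect the stopped orbit.

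A subsequence of the stopped orbits accumulates on a regular non-periodic point $e$ of one of two kinds. Either $e\in W^s_{loc}(P)$ and $e$ is not on a landed separatrix, or $e$ is in the local stable manifold of a singularity with a landed separatrix. Indeed, if the orbits accumulate on a landed separatrix, they have passed near its singularity before.

In both cases $e$ is outside the closure of the landed separatrices. It is also accumulated by $W^s(P)$. In the second case, a small arc crossing the stable manifold at $e$ follows the separatrix, stretches along a branch of $W^u(P)$ and crosses $W^s(P)$, by (d). Now apply (K1) at $e$ to the corrected fields, with a tube disjoint from the landed separatrices.
\end{proof}

By induction, there are fields arbitrarily close to $X$ all of whose separatrices land. Fix one of them. Let $\cM$ be the set of nearby fields whose separatrices land along the continuations of the same orbit segments. It is locally closed, hence a Baire space, and smooth fields are dense in it. For $Y\in\cV$ put
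$$H_Y=\overline{W^u(P)},$$
and for $Y\in\cM$ let $\Gamma$ be the compact set formed by $P$, the singularities in $A_Y$ and their separatrices. By (d), $\Gamma\subset H_Y$. Small perturbations supported off $\Gamma$ preserve $\cM$. A {\em $P$-arc} is a $u$-arc in $W^u(P)$.

\begin{lemma}\label{long}
Let $Y\in\cM$. A $P$-arc in a section extends within $W^u(P)$ until it reaches the boundary of the section or a point of $\Gamma$. Consequently, through each $x\in H_Y\setminus\Gamma$ there passes a $u$-arc in $H_Y\setminus\Gamma$ which is a limit of $P$-arcs, has $x$ in its interior, and has locally uniform length.
\end{lemma}

\begin{proof}
Suppose that the extension stops at a point $e\notin\Gamma$. Its last short piece, together with $e$, is a $u$-arc disjoint from the separatrices. By (B) the backward orbit of $e$ converges to $P$. So $e\in W^u(P)$ and the arc extends past $e$. The second assertion follows by the Arzel\`a--Ascoli theorem.
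\end{proof}

We call these limit arcs {\em leaves}.

\begin{lemma}\label{attr}
If $Y\in\cM$ and $\psi^*$ contracts $N^s$ uniformly on $H_Y$, then $H_Y$ is a sectional-hyperbolic attracting set.
\end{lemma}

\begin{proof}
The set is sectional-hyperbolic by \eqref{crit}, so its points have stable manifolds of uniform size. The short stable manifolds through the orbits of a leaf cover a neighborhood of its center. The same holds for $W^u_{loc}(P)$. A point near a separatrix follows it to a neighborhood of $P$. A point near a singularity converges to it or leaves along a separatrix. Hence all points close to $H_Y$ stay close to it and converge to it.
\end{proof}

\begin{lemma}\label{generic}
Generic $Z\in\cM$ have the following properties, where $H=H_Z$.
\begin{enumerate}
\item The closed orbits in $A_Z$ are hyperbolic, and $W^s(P)$ is dense in $W^u(P)$.
\item Every periodic orbit in $H$ has index $n-2$ and is related to $P$.
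\item $Y\mapsto H_Y$ is continuous on $\cM$ at $Z$, and $H$ is Lyapunov stable.
\item Every regular ergodic measure on $H$ has $\chi_{n-2}\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Periodic orbits other than $P$ are disjoint from $\Gamma$, so the Kupka--Smale argument works in $\cM$. Together with Lemma \ref{land} this gives (1).

Let $Q\neq P$ be a periodic orbit in $H$. Homoclinic orbits of $P$ accumulate on a point of $W^u(Q)\setminus Q$ and on a point of $W^s(Q)\setminus Q$. Neither point is in $\Gamma$. Applying (K1) at the first point gives nearby fields in $\cM$ for which $W^u(Q)$ meets $W^s(P)$. The intersection is transverse by domination, so generically it exists for $Z$ itself. If $Q$ had a different index from $P$, then (K1) at the second point would give a heterodimensional cycle. So $Q$ has index $n-2$, and the long $P$-arcs near $Q$ cross $W^s(Q)$. This proves (2).

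The map $Y\mapsto H_Y$ is lower semicontinuous, so it is generically continuous. Suppose that orbits starting arbitrarily near some $z\in H$ leave a fixed neighborhood of $H$. If $z$ is periodic or in $\Gamma$, follow these orbits until they leave a neighborhood of $P$, or of the periodic orbit of $z$. They then accumulate on a point of its unstable manifold, which lies in $H$ by (2). So we may assume that $z$ is neither periodic nor in $\Gamma$. Then (K1) at $z$ contradicts continuity, and (3) follows.

If $\chi_{n-2}>0$, the measure has no zero exponent, by (c). Its hyperbolic splitting is dominated, by the ergodic closing lemma and (K2). Its unstable manifolds lie in $H$ by (3). So (K3) puts a periodic orbit of index $n-3$ in $H$, contrary to (2).
\end{proof}

The next lemma is the source of our heterodimensional cycles.

\begin{lemma}\label{weak}
Let $Z$ be as in Lemma \ref{generic}, and suppose that $\psi^*$ does not contract $N^s$ uniformly on $H$. Then some periodic orbit $Q$ related to $P$ has an exponent in $(-\eta,0)$.
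\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$ and then a large $T$. Along an orbit $x_j=Z_{jT}(x_0)$ put
$$S(j,k)=\sum_{i=j}^{k-1}\frac1T\log\|\psi_T^*|N^s(x_i)\|.$$
By Lemma \ref{generic}(4), every term is at most $\varepsilon$. Call $j$ {\em good} if $S(j,k)\leq-\varepsilon(k-j)$ for all $k>j$. On a homoclinic orbit of $P$, all times near $\pm\infty$ are good.

Homoclinic orbits are dense in $H$, so by hypothesis they contain arbitrarily long segments with $S\geq-1$. Hence there are arbitrarily long gaps between consecutive good times. Label the ends of such a gap $0$ and $m$. For $0<j<k\leq m$ we have
\begin{equation}\label{gap}
S(j,m)>-\varepsilon(m-j),\qquad S(j,k)\geq-2\varepsilon m.
\end{equation}
By domination, $\psi^*$ contracts $N^u$ uniformly backward from $x_m$ along the gap. Also, $x_m$ stays away from the singularities, since $N^s$ is contracted near them.

We need to control the initial point $x_0$. Pass to a sequence of gaps along which $x_0$ converges. Suppose first that the limit is a singularity or lies on a separatrix. The orbit then makes a passage of some duration $D\to\infty$ near a singularity. It follows the separatrix and stays near $P$ for a time at least $cD$, with $c>0$ fixed. By \eqref{gap} this stay lies inside the gap, and $D\leq K\varepsilon mT$ with $K$ independent of $\varepsilon$ and $T$. We extend the segment back to the beginning of the passage.

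In every case we obtain arbitrarily long segments of homoclinic orbits with these properties:
\begin{itemize}
\item $N^s$ is contracted forward from the initial point, and $N^u$ is contracted backward from the final point, with uniform constants;
\item the average of the terms of $S$ is at least $-K'\varepsilon$, with $K'$ independent of $\varepsilon$ and $T$;
\item the initial points converge to a point of $P$ or of $H\setminus\Gamma$, and the final points are good and converge to a regular point.
\end{itemize}

By Lemma \ref{long}, one fixed $P$-arc crosses the local stable manifolds of all late initial points. The local stable manifold of one late final point is a fixed disc in $W^s(P)$, and it crosses the unstable plaques of all later final points. Carrying the fixed arc along a segment, we get a transverse homoclinic orbit which follows the segment closely and spends only a bounded additional time away from $P$.

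Close this orbit near $P$ by (K3). The result is a long periodic orbit related to $P$ on which the average of $\frac1T\log\|\psi_T|N^s\|$ is at least $-2K'\varepsilon$. For small $\varepsilon$ this exceeds $-\lambda_0$, and (K2) gives the required exponent.
\end{proof}

Until the proof of Theorem A we fix $Z_0\in\cM$ satisfying the hypotheses of Lemma \ref{weak}, together with the orbit $Q$. Let $\cV_1\subset\cV$ be a neighborhood of $Z_0$ in which $Q$ remains related to $P$ and keeps an exponent in $(-\eta,0)$.

Any orbit homoclinic to $P$ is approximated by periodic orbits which spend most of their time near $Q$. After an arbitrarily small perturbation, if necessary, these have an exponent in $(-2\eta,0)$. So (K2) gives a uniform dominated splitting
$$N^s=N^{ss}\oplus N^c,\qquad\dim N^c=1,$$
on such homoclinic orbits, for every field in $\cV_1$. In particular the splitting holds on $H_{Z_0}$. By (c) and \eqref{crit}, the tangent flow on $H_{Z_0}$ has a dominated splitting $E^{ss}\oplus E^c$ with $E^{ss}$ contracted and $\dim E^c=3$.

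Choose a small compact neighborhood $W$ of $H_{Z_0}$ and shrink $\cV_1$. Then the splittings extend to the maximal invariant set $\Lambda_Y$ of $Y\in\cV_1$ in $W$. Points whose forward orbits stay in $W$ have strong stable leaves $W^{ss}$, which vary continuously. By Lemma \ref{generic}(3), we may assume that $H_Y\subset\operatorname{int}W$ for $Y$ in $\cM_1=\cM\cap\cV_1$.

\begin{lemma}\label{cycle}
Let $Y\in\cV_1$, and let $y\in H_Y$ be regular and non-periodic. Let $x_k$ be homoclinic points of $P$ whose orbits avoid a fixed neighborhood of $y$. Then the leaves $W^{ss}(x_k)$ do not accumulate on $y$.
\end{lemma}

\begin{proof}
Suppose that they do. Choose two orbits, other than that of $y$, joining $P$ to $Q$ and $Q$ to $P$. Take $B'\subset B$ as in (K1) at $y$, with $B$ disjoint from these orbits, from $P\cup Q$ and from the orbits of all $x_k$. Fix $k$ such that $W^{ss}(x_k)$ meets $B'$.

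The orbits $P$ and $Q$, the two connections and the orbit of $x_k$ form a hyperbolic set. Near it there is a periodic orbit $O$ which passes close to $x_k$ and spends most of its time near $Q$. Its exponent on $N^c$ lies in $(-2\eta,0)$, and $W^{ss}(O)$ meets $B'$. Moreover, $W^u(O)$ crosses $W^s(P)$ along an orbit which avoids the tube of (K1).

By Franks' lemma we make that exponent positive, preserving the splitting along $O$, with a perturbation supported in a thin tube around $O$. As the tube shrinks, the strong stable and strong unstable manifolds of $O$ converge on compact parts to the former $W^{ss}(O)$ and $W^u(O)$. So now $O$ has index $n-3$, its stable manifold meets $B'$, and its unstable manifold still meets $W^s(P)$. A fixed orbit segment in $W^u(P)$ also still reaches $B'$. Then (K1) creates a heterodimensional cycle inside $\cV_0$, a contradiction.
\end{proof}

\begin{corollary}\label{once}
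Let $Y\in\cV_1$, and let $Q_1,Q_2$ be periodic orbits related to $P$. Then $W^{ss}(x)\cap H_Y=\{x\}$ for every $x\in W^u(Q_1)\cap W^s(Q_2)$. If $Y\in\cM_1$, the same holds for every $x\in\Gamma$.
\end{corollary}

\begin{proof}
For a singularity this is (a). In the other cases, $x$ is a limit of homoclinic points of $P$ whose orbits converge to a finite union of closed orbits and connecting orbits. The connecting orbits, except that of $x$, can be chosen among infinitely many. Thus Lemma \ref{cycle} excludes every $y\in W^{ss}(x)\cap H_Y$ which is not periodic and not on the orbit of $x$. This settles the case where $x$ is periodic. If $y\neq x$ is periodic or lies on the orbit of $x$, then the leaf of $x$ contains a point of the periodic orbit $\omega(x)$, and we are back in that case.
\end{proof}

Now let $Z\in\cM_1$ satisfy Lemma \ref{generic}, and write $H=H_Z$. For regular $x\in H$, let $W^c_\delta(x)\subset\Sigma_x$ be the plaque tangent to $N^c$ of scaled radius $\delta$. Projecting along the flow, we regard the strong stable leaves as lying in the sections. Let $W^{cs}_\delta(x)$ be the union of the strong stable discs of scaled radius $\delta$ through $W^c_\delta(x)$.

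\begin{lemma}\label{stable}
For every $\varepsilon>0$ there is $\delta>0$ such that all forward Poincar\'e iterates of the plaques $W^{cs}_\delta(x)$ have scaled diameter less than $\varepsilon$.
\end{lemma}

\begin{proof}
It suffices to consider center plaques and small $\varepsilon$. Suppose that arbitrarily short center arcs through points of $H$ grow to scaled length $\varepsilon$, and stop them when this first happens. They are then away from the singularities. In the limit we get a nontrivial center arc $J$ whose backward iterates have scaled length at most $\varepsilon$. By Lyapunov stability, $J\subset H$.

Along the backward orbits of points of $J$, the forward contraction of $N^c$ is arbitrarily weak if $\varepsilon$ is small. By domination, $\psi^*$ contracts $N^u$ uniformly backward along them. So the points of $J$ have unstable curves of uniform size, which vary continuously and lie in $H$. These curves form a topological surface. Its saturation by the flow and by strong stable leaves contains a neighborhood of each interior point of $J$, by the transversality of the three cone fields.

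This neighborhood contains a homoclinic point $q$ of $P$. By Corollary \ref{once}, the orbit of $q$ meets the surface itself. So some point of $J$ belongs to $W^u(P)$, and the backward iterates of $J$ remain in a small neighborhood of $P$. But there they are uniformly expanded, which is absurd.
\end{proof}

\begin{corollary}\label{returns}
The following properties hold.
\begin{enumerate}
\item There are finitely many compact discs in $W^s(P)$ such that every $u$-arc of length $\rho$ in $R$, close enough to $H$, crosses one of them.
\item Two $u$-arcs in $H\setminus\Gamma$, lying in one section and having a common interior point, coincide near that point.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{stable}, $W^{cs}_\delta(q)\subset W^s(P)$ for every homoclinic point $q$, with $\delta$ uniform. These points are dense in $H$, so (1) follows by compactness.

For (2), take half-arcs issuing from the common point in the same direction, and carry them far backward by (B). Every point of the shorter one then lies in a tiny $cs$-plaque through a point of the longer one. By Lemma \ref{stable}, one of the original half-arcs is arbitrarily close to the other, and hence is contained in it.
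\end{proof}

Property (1) is open. We apply it to $Z_0$ and shrink $W$ and $\cV_1$. By (F) and (d), every $u$-arc in $\Lambda_Y$ then meets $W^s(P)$, for all $Y\in\cM_1$.

\begin{lemma}\label{perleaves}
If $x\neq y$ lie in the unstable manifolds of periodic orbits $Q_1,Q_2\subset H$, then $y\notin W^{ss}(x)$.
\end{lemma}

\begin{proof}
Suppose that $y\in W^{ss}(x)$. By Corollary \ref{once}, neither point is periodic or belongs to $\Gamma\cup W^s(P)$. They lie on different orbits, because a periodic strong stable leaf contains a periodic point. We may assume that $y\in R$. Let $\Sigma$ be a small section at $y$, which the backward orbits of $x$ and $y$ meet only at $y$.

We first note that an arc can be led to $P$ while avoiding a ball. Fix $\varepsilon>0$, and let $B\subset\Sigma$ be a small ball very close to $y$. Let $\gamma\subset H\cap\Sigma$ be a $u$-arc of length at least $\varepsilon\operatorname{diam}B$. We claim that $\gamma$ contains a point of $W^s(P)$ whose forward orbit does not return to $B$.

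Carry $\gamma$ forward. Whenever it meets $B$, remove the part in $B$ and keep the longest remaining piece. Successive visits are far apart in time, since $y$ is not periodic. So the length still grows geometrically, and we reach one of the two outcomes in (F). If the arc reaches length $\rho$, it crosses one of the discs of Corollary \ref{returns}. If it meets the local stable manifold of a singularity, it contains points which follow a separatrix and then a fixed homoclinic orbit, and converge to $P$. The remaining orbit lies in, or arbitrarily near, a fixed compact set not containing $y$. This proves the claim.

Suppose that $y\notin\omega(x)$. Take a ball $B$ centered at $y$, much smaller than the distance from $y$ to the orbit of $x$. A tiny $u$-arc through $x$ cannot meet $B$ before it is much longer than $B$. So the preceding argument gives points of $W^u(Q_1)\cap W^s(P)$ tending to $x$ whose orbits avoid $B$. Since $Q_1$ is related to $P$, they are approximated by homoclinic points of $P$ whose orbits avoid a smaller fixed ball. This contradicts Lemma \ref{cycle}.

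Suppose now that $y\in\omega(x)$. Let $x_j,y_j$ be the successive simultaneous passages of the two forward orbits through $\Sigma$. Let $d_j=d(x_j,y_j)$, and let $r_j$ be the distance from $y$ to $\{x_j,y_j\}$. The numbers $d_j$ decrease geometrically, up to a constant factor.

We have $d_j/r_j\to0$ as $r_j\to0$. Indeed, a passage close to $y$ is preceded by a long stay near $Q_2$. The stay begins near a point of $W^s_{loc}(Q_2)\cap H$, and so at a definite distance from $W^{ss}(Q_2)$, by Corollary \ref{once}. During the stay, the distance to $W^u(Q_2)$ decreases at the center rate, while the distance between the two orbits decreases at the strong stable rate.

Fix a large $K$, and put $m_j=\min_{i\leq j}r_i$, so that $m_j\to0$. Suppose that $m_{j-1}-m_j\leq Kd_j$ for all large $j$. Summing gives $m_j=O(d_j)$, which is impossible when $m_j=r_j$. So there are arbitrarily large $j$ with $m_{j-1}-m_j>Kd_j$. For such $j$, the ball $B$ of radius $Kd_j/2$ about $y_j$ contains no earlier point of either orbit.

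By the claim, there is $x'\in W^u(Q_1)\cap W^s(P)$ within $\varepsilon d_j$ of $x_j$ whose orbit meets $B$ only at $x'$. Its strong stable leaf in $\Sigma$ contains a point $y'$ within $2\varepsilon d_j$ of $y_j$. Perturb the field in a flow tube of radius $d_j/2$ ending at $y_j$, so that the orbit of $y$ passes through $y'$. This perturbation has $C^1$ size $O(\varepsilon)$. It affects neither the orbit of $x'$, nor the earlier orbit of $y$, nor the forward orbit of $y'$. For the new field, $W^{ss}(x')$ contains a point of $W^u(Q_2)\subset\overline{W^u(P)}$ other than $x'$. This contradicts Corollary \ref{once}.
\end{proof}

For $Y\in\cM_1$, a {\em joint pair} is a pair of $u$-arcs $\gamma,\gamma'\subset\Lambda_Y\setminus\Gamma$ such that $W^{ss}(x)\setminus\{x\}$ meets $Y_{[-1,1]}(\gamma')$ for every $x\in\gamma$.

\begin{lemma}\label{nji}
Generic fields in $\cM_1$ have no joint pair.
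\end{lemma}

\begin{proof}
Consider the joint pairs for which the lengths of the arcs, their distances to $\Gamma$, their angles with the flow and the strong stable distances involved all lie in $[1/k,k]$. The fields having such a pair form a closed set. Every joint pair yields one of this kind after shrinking the arcs. So it suffices to find a dense set of fields with no joint pair.

Take a smooth $Y\in\cM_1$ whose flow near the singularities, and whose return map near $P$, are smoothly linearizable. Write the return map as
$$(s,c,u)\mapsto(As,\ \mu_cc,\ \mu_uu),$$
where $s$ is the strong stable coordinate. We may assume that $A$ has simple eigenvalues. We may also assume that, apart from conjugate pairs, no ratio of two moduli among $\mu_c$ and these eigenvalues is an integer power of $|\mu_u|$.

At the point $(0,0,v)$ of $W^u_{loc}(P)$, the strong stable space is a graph over the $s$-coordinate. Let $\Phi(v)$ be the linear functional giving its $c$-component. If the point is homoclinic, we can change $\Phi(v)$ freely by a small perturbation of the derivative along its forward orbit, off $\Gamma$. Using $n-3$ different homoclinic orbits, we arrange that
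\begin{equation}\label{span}
\bigcap_{v\neq0}\ker\Phi(v)=\{0\}.
\end{equation}
These conditions hold on a dense subset of $\cM_1$.

We claim that a $u$-arc $\gamma\subset\Lambda_Y\setminus\Gamma$ in a smooth section is $C^\infty$. For $x\in\gamma$, let $b_t$ be the expansion of $N^u$ by $\psi^*$ from $z=Y_{-t}(x)$ to $x$, and let $J_t$ be the corresponding expansion of area. Then
$$b_t=J_t\,|Y(z)|^2/|Y(x)|^2.$$
We show that $b_t$ is bounded below. This is clear from (b) if $z\in R$. Otherwise let $w$ and $v$ be the weak stable and unstable linear coordinates at the singularity near $z$. We have $|Y(z)|^2\geq\mathrm{const}\,|wv|$, and the product $|wv|$ grows like area. So the area expansion from $z$ to the exit section, multiplied by $|Y(z)|^2$, is at least a constant times the exit value of $|w|$. That value is comparable to the distance from the separatrix at the exit. The orbit then follows the separatrix to $P$, and it must separate from $\Gamma$ in the unstable direction before it reaches $x$. This expands area by at least a constant times $d(x,\Gamma)/|w|$. Hence $b_t\geq\mathrm{const}\,d(x,\Gamma)$.

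It follows that a short subarc of $\gamma$ has small scaled length at all negative times. It is therefore the limit of the graph transforms from the past. The scaled Poincar\'e maps have bounded derivatives of all orders. By domination and the lower bound on $b_t$, the ratio of $\|\psi_t^*|N^s(z)\|$ to $b_t^r$ decays exponentially for every $r\geq1$. So the graph transforms are bounded in every $C^r$ norm, and the claim follows.

Suppose now that $Y$ has a joint pair. Shrinking $\gamma$, we may assume that a single local strong stable holonomy sends it into the orbits of $\gamma'$. Some interior point of $\gamma$ lies in $W^s(P)$. Carrying both arcs forward, we get smooth graphs $a(u)$ and $b(u)$ over a neighborhood of $u=0$ in the linear chart. Let $S(u)$ and $D(u)$ be the $s$- and $c$-components of $b(u)-a(u)$. Then $S(0)\neq0$.

Fix a small $v\neq0$ and put $u_j=v\mu_u^{-j}$. The $j$-th iterate of $a(u_j)$ tends to $(0,0,v)$. It lies on the strong stable leaf of the $j$-th iterate of some $b(u_j')$, and the distance between the two iterates tends to zero. If $\Delta_j$ is the $s$-component of their difference, then
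$$|u_j'-u_j|=O(|\mu_u|^{-j}|\Delta_j|).$$
So replacing $u_j'$ by $u_j$ changes the $s$- and $c$-components of the difference by $o(|\Delta_j|)$. By continuity of $E^{ss}$,
\begin{equation}\label{asym}
\mu_c^jD(u_j)=\Phi(v)A^jS(u_j)+o(|A^jS(u_j)|).
\end{equation}

Expand $S$ by Taylor's formula, and decompose the coefficients into eigenspaces of $A$. By our assumption on the moduli, one term dominates in $A^jS(u_j)$. It has size comparable to $|\mu\mu_u^{-k}|^j$ for some eigenvalue $\mu$ of $A$ and some $k\geq0$, and the line it spans does not depend on $v$. Pass to a subsequence along which this line converges. By \eqref{span}, we can choose $v$ so that $\Phi(v)$ does not vanish on the limit. Then \eqref{asym} gives
$$|\mu_c^jD(v\mu_u^{-j})|\asymp|\mu\mu_u^{-k}|^j$$
along the subsequence. So $D$ is not flat at $0$. If it vanishes to order $l$, then $|\mu_c\mu_u^{-l}|=|\mu\mu_u^{-k}|$, which we have excluded.
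\end{proof}

We can now prove the key result.

\begin{proposition}\label{key}
For generic $Z\in\cM_1$, every strong stable leaf meets $H_Z$ in at most one point.
\end{proposition}

\begin{proof}
Let $Z$ satisfy Lemmas \ref{generic} and \ref{nji}, and suppose that $x\neq y$ are points of $H$ on one strong stable leaf. By Corollary \ref{once}, neither is in $\Gamma$. Let $\gamma_x$ and $\gamma_y$ be their leaves. By Corollary \ref{returns}(2), long $P$-arcs through points converging to $x$ converge to $\gamma_x$, and similarly for $y$.

Since $H$ is Lyapunov stable, the strong stable leaves foliate a neighborhood of it. Let $\pi$ be the projection, along these leaves and the flow, from neighborhoods of $x$ and $y$ onto a small transverse $2$-disc at $x$. Each $u$-arc projects to a simple arc, which locally separates the disc. By Lemma \ref{perleaves}, different $P$-arcs have disjoint projections. Taking limits, we see that {\em the projections of two leaves never cross}: neither has points on both sides of the other.

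By Lemma \ref{nji}, $\pi\gamma_y$ is not contained in $\pi\gamma_x$ near $\pi x$. So it has a point $w$ strictly on one side of $\pi\gamma_x$. We call this side {\em above}.

We claim that no point of $H$ near $x$ projects strictly above $\pi\gamma_x$. Otherwise there are $P$-arcs $\ell_j\to\gamma_x$, each having a point near $x$ which projects strictly above $\pi\gamma_x$. For large $j$ the point $w$ is strictly above $\pi\ell_j$. Since $\pi\gamma_y$ does not cross $\pi\ell_j$, the point $\pi x=\pi y$ is on or above $\pi\ell_j$. Since $\pi\ell_j$ does not cross $\pi\gamma_x$, the same point is on or below $\pi\ell_j$. Thus all these $\pi\ell_j$ pass through $\pi x$. By Lemma \ref{perleaves} the arcs $\ell_j$ all coincide, so they equal $\gamma_x$. This contradiction proves the claim.

Next we show that $x$ lies in the unstable manifold of a periodic orbit in $H$. If $\alpha(x)\subset\Gamma$, then $\alpha(x)$ is $P$ or a singularity. Since $x\notin\Gamma$, we get $x\in W^u(P)$.

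Otherwise, the backward orbit of $x$ meets a section at points $z_k$ converging to a point outside $\Gamma$. Let $\gamma_k$ be their leaves, all of one small length, and transport the side ``above'' to them along the orbit. By Lemma \ref{stable} and the claim, there is $\delta>0$, independent of $k$, with the following property. For every $p$ in some open subarc of $\gamma_k$ around $z_k$, the plaque $W^{cs}_\delta(p)$ contains no point of $H$ which projects strictly above $\gamma_k$.

Choose $k<l$ large, far apart in time, for which the transported sides agree. The projections of $\gamma_k$ and $\gamma_l$ do not cross. One of them, say that of $\gamma_l$, is on or above the other; the argument is symmetric. The arc $\gamma_l$ meets the plaques $W^{cs}_\delta(p)$ just described. So the two projections coincide along an open arc. There is no joint pair, so $\gamma_k$ and $\gamma_l$ themselves meet, and they agree by Corollary \ref{returns}(2).

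By (B) and the same corollary, the backward holonomy from $z_k$ to $z_l$ then maps this leaf into itself as a contraction. Its fixed point lies on a periodic orbit in $H$ whose unstable manifold contains $x$.

The same reasoning applies to $y$. This contradicts Lemma \ref{perleaves}.
\end{proof}

To apply (K5) we need a smooth version of (K4) for flows.

\begin{lemma}\label{manifold}
Let $Z$ be as in Proposition \ref{key}. There are a neighborhood $W'$ of $H$ and smooth fields $Y$ arbitrarily close to $Z$ with the following property. In $W'$, the field $Y$ is tangent to a smooth $3$-submanifold $S_Y$, which is transverse to $E^{ss}$ and contains the maximal invariant set of $Y$ in $W'$.
\end{lemma}

\begin{proof}
By (K4) for the time-one map, $H$ lies in a $C^1$ submanifold tangent to $E^c$ along $H$. Write it as a graph $v=h(x)$ in a tubular neighborhood of a nearby smooth submanifold, and write $Z=(F,G)$. We use the notation of a trivial normal bundle; in general one uses a linear connection. Put $F_h(x)=F(x,h(x))$ and $G_h(x)=G(x,h(x))$. Let $\varphi_t$ be the flow of $F_h$, and $K$ the projection of $H$.

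We first make the graph invariant. Let $\theta$ be a bump function of integral one, and put
$$k_t(x)=h(\varphi_{-t}x)+\int_{-t}^0G_h(\varphi_\tau x)\,d\tau,\qquad\bar h=\int\theta(t)k_t\,dt.$$
Since $H$ and $E^c$ are invariant, $k_t$ agrees with $h$ to first order on $K$. Also
$$D\bar h\cdot F_h=G_h+r,\qquad r=\int\theta'(t)k_t\,dt,$$
where $r$ is $C^1$ and vanishes to first order on $K$. So the $C^1$ field
$$Z'(x,v)=Z(x,v-\bar h(x)+h(x))+(0,r(x))$$
is tangent to the graph of $\bar h$ and agrees with $Z$ to first order on $H$.

In adapted metrics, near $H$, the normal rate of $Z'$ along this graph is negative and smaller than all tangential rates. Away from $H$, modify $Z'$ so that it points outward at the boundary of a compact piece of the graph. Add a large vertical contraction toward the graph where this modification takes place. The piece becomes an overflowing, normally attracting manifold. Replacing $Z'$ by $Z$ on a sufficiently small neighborhood of $H$ is an arbitrarily $C^1$-small perturbation. By Fenichel's theorem \cite{f}, $Z$ is therefore tangent, on a fixed neighborhood of $H$, to a normally contracting $C^1$ graph.

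Call this graph $h$ again, so that $Dh\cdot F_h=G_h$ is $C^1$. Let $h_\epsilon$ be its mollification. Friedrichs' commutator lemma gives $Dh_\epsilon\cdot F_h\to G_h$ in $C^1$. The fields
$$Z(x,v-h_\epsilon(x)+h(x))+(0,\ Dh_\epsilon\cdot F_h-G_h)$$
thus converge to $Z$ in $C^1$ on a fixed neighborhood of $H$, and are tangent to the smooth graph of $h_\epsilon$. Extend them to $M$ by a fixed cutoff, and approximate them by smooth fields tangent to the same graphs. By normal contraction, every orbit which stays in a small fixed neighborhood $W'$ of $H$ lies in the graph.
\end{proof}

\begin{proof}[Proof of Theorem A]
The fields for which the chain recurrence class of $\sigma$ is sectional-hyperbolic form an open set. As $X$ is generic, it suffices to show that $X$ is in the closure of this set. Then $C$ is sectional-hyperbolic and Lyapunov stable, and hence an attractor by \cite{pyy}.

The space $\cM$ can be taken arbitrarily close to $X$. By Lemma \ref{attr}, it is therefore enough to find $Y\in\cM$ for which $\psi^*$ contracts $N^s$ uniformly on $H_Y$. If a field $Z_0$ satisfying Lemma \ref{generic} has this property, we are done. Otherwise Lemma \ref{weak} applies, and we get $Z\in\cM_1$ as in Proposition \ref{key}.

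Take $Y$ very close to $Z$ as in Lemma \ref{manifold}. The orbit $P$, the singularities and the initial parts of their separatrices lie in $S_Y$. We make a smooth correction tangent to $S_Y$, so that $Y\in\cM_1$. By a further perturbation of the same kind, supported off $\Gamma$, we make the periodic orbits in $S_Y$ hyperbolic. By Lemma \ref{generic}(3), $H_Y\subset W'$, and hence $H_Y\subset S_Y$.

Double a compact part of $S_Y$ to get a closed $3$-manifold, and extend the field to it. We check the hypotheses of (K5) for $H_Y$. The linear Poincar\'e flow has the dominated splitting $N^c\oplus N^u$. The singularities satisfy the required conditions, by (a) and this domination. Finally, $H_Y=\overline{W^u(P)}$ contains neither a source nor a repelling torus of the three-dimensional flow. So $TS_Y$ has a dominated splitting $E\oplus F$ over $H_Y$ with $\dim E=1$.

Let $\nu$ be a regular ergodic measure on $H_Y$. The zero exponent of the flow direction belongs to $E$ or to $F$. In the first case both normal exponents in $S_Y$ are positive, so $\nu$ is supported on a source of the three-dimensional flow, which is impossible. In the second case the exponent of $E$ is negative, and it is the exponent of $N^c$. Thus all exponents on $N^s$ are negative, and \eqref{crit} shows that $N^s$ is uniformly contracted on $H_Y$.
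\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X$ be generic with finitely many sinks and sources, and let $\sigma$ be a codimension one singularity accumulated by periodic orbits. Its chain recurrence class $C$ is nontrivial, and some neighborhood of $C$ contains no sink or source. So the periodic orbits near $C$ have index $1$ or $2$. Apply Theorem A to $X$ if $\sigma$ has index $3$, and to $-X$ if it has index $1$.
\end{proof}

\end{document}
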